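\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{ques}[thrm]{Question}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem*{conjx}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{setup}[thrm]{Setup}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}[1]{\overline{#1}}
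\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title{F-Purity of Binomial Ideals in Large Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuda conjectured that every binomial edge ideal is F-pure in all large characteristics. LaClair and McCullough recently found graphs whose binomial edge ideals are F-pure in no characteristic. We prove that these are the only two possibilities, as a consequence of results on arbitrary binomial ideals.

For every binomial ideal with integer coefficients, the set of primes at which the quotient is F-pure is finite or cofinite. More generally, dense F-pure type and open F-pure type coincide for binomial ideals over any field of characteristic zero, and they are characterized by a finite procedure carried out in characteristic zero. For a graded ideal generated by monomials and differences of monomials, F-purity in a single characteristic implies F-purity in all but finitely many. Both statements are sharp.
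\end{abstract}

\maketitle

\section{Introduction}

Let $I\subset \Z[x_1,\ldots,x_n]$ be an ideal. Write $\cF(I)$ for the set of primes $p$ such that $\F_p[x_1,\ldots,x_n]/I$ is F-pure, that is, such that its Frobenius map splits. In general this set is an arithmetic object. For the cone over an elliptic curve it is, up to finitely many primes, the set of ordinary primes; both this set and its complement are infinite \cite{Elk}. A normal $\Q$-Gorenstein singularity that is F-pure for infinitely many primes is log canonical \cite{HW}, and the converse is tied to the weak ordinarity conjecture of \cite{MS}. For rings of combinatorial origin one hopes for a simpler answer. Stanley--Reisner rings are F-pure in every characteristic \cite{HR}. An affine semigroup ring is F-pure for almost all $p$ if it is seminormal, and for no $p$ otherwise \cite{BLR}. F-purity of a toric face ring can be read off from its cones \cite{Ngu}. In each of these cases the components meet along torus-invariant subvarieties, and one monomial splitting works whenever any splitting does.

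A \emph{binomial ideal} is an ideal generated by polynomials with at most two terms \cite{ES}. Its components are still toric, but they may meet along translates of subtori. There is then no preferred splitting, and F-purity becomes a linear problem whose size grows with $p$. The best studied example is the binomial edge ideal
\[
J_G=(x_iy_j-x_jy_i\mid \{i,j\}\in E(G))
\]
of a graph $G$ \cite{HHHKR}, \cite{Oht}. Matsuda proved that $\cF(J_G)$ contains every prime when $G$ is weakly closed. He noticed that for the $5$-cycle it omits $2$ but contains $3$, $5$ and $7$, and he proposed the following.

\begin{conjx}[Matsuda {\cite[Conjecture 2.9]{Mat}}]
For every graph $G$, the set $\cF(J_G)$ contains all sufficiently large primes.
\end{conjx}

\noindent LaClair and McCullough \cite{LM} disproved this by showing that $\cF(J_G)$ is empty when $G$ has an asteroidal triple. They also proved that $2\in\cF(J_G)$ only when $G$ is weakly closed. For the remaining graphs they raised the problem of how F-purity depends on the characteristic, and they suggested studying generalized, parity and permanental edge ideals as well \cite[Section 11]{LM}. Our first result shows that, for large primes, there is no such dependence for any binomial ideal.

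\begin{theoremx}\label{thm:A}
Let $A$ be a finitely generated $\Z$-algebra which is a domain of characteristic zero. Let $I\subset A[x_1,\ldots,x_n]$ be a binomial ideal, and put $R=A[x_1,\ldots,x_n]/I$. There is a nonzero $a\in A$ such that one of the following holds:
\begin{enumerate}
\item $R/\mu R$ is F-pure for every maximal ideal $\mu$ of $A$ with $a\notin \mu$;
\item $R/\mu R$ is F-pure for no maximal ideal $\mu$ of $A$ with $a\notin\mu$.
\end{enumerate}
In particular, when $A=\Z$ the set $\cF(I)$ is finite or cofinite. When $A\subset\Qbar$, there is an algorithm that decides which case occurs.
\end{theoremx}

\noindent In the usual terminology, a binomial ideal of dense F-pure type is of open F-pure type. No grading, normality or Cohen--Macaulay hypothesis is needed, and the coefficients are arbitrary. The statement is special to rings, as opposed to pairs: the F-pure threshold of a single binomial already depends on congruence conditions on $p$ \cite{Her}.

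Our method removes the tori from the problem one at a time. We record the conditions on a splitting in a finite diagram of tori, which we call a \emph{system}. A torus of largest dimension is replaced by a regular graded ring in the style of Cox \cite{Cox}. Every splitting of a quotient lifts to this ring, so the torus can be discarded in favor of the subvarieties that must be compatibly split. These give tori of smaller dimension, which may now be identified with one another around loops. A splitting is given by a Laurent polynomial, whose support is finite. This forces the monodromy around the loops to be essentially finite, and it can then be averaged out. The process involves four tests, none of which depends on $p$ once $p$ is large. They give a criterion in characteristic zero for case (1) to hold (Theorem \ref{thm:criterion}).

The same process can be run in a fixed characteristic and then lifted. This gives our second result.

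\begin{theoremx}\label{thm:B}
Let $I\subset\Z[x_1,\ldots,x_n]$ be generated by monomials and differences of two monomials, and suppose that $I$ is homogeneous for some choice of positive degrees of the variables. If $I$ defines an F-pure ring in one characteristic, then it does so in all but finitely many. That is, $\cF(I)$ is empty or cofinite.
\end{theoremx}

\noindent Principles of this kind are known for F-rationality \cite{MaS}, but elliptic curves show that none holds for F-purity in general. Theorem \ref{thm:B} applies to every ideal generated by $2$-minors of a generic matrix and to parity binomial edge ideals. In particular, Matsuda's conjecture holds for a graph $G$ if and only if $J_G$ is F-pure in at least one characteristic. Every cofinite set of primes occurs in Theorem \ref{thm:B}, and every finite set occurs once homogeneity is dropped (Proposition \ref{prop:sharp}).

The earlier work closest to ours, apart from \cite{BLR} and \cite{LM}, concerns splittings of $X\times X$ compatible with the diagonal, where $X$ is toric. Payne \cite{Pay} gave a polyhedral criterion for these, and its dependence on the prime was studied in \cite{CHPTW}. We use Payne's description of the splittings of a torus, and our results cover any finite collection of subtori (Corollary \ref{cor:toric}). Controlling a gluing problem by the finiteness of a groupoid is an idea familiar from Koll\'ar's theory of semi-log canonical pairs \cite{Kol}, although we use no results of that theory.

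Section \ref{sec:background} collects background, and Section \ref{sec:semigroup} treats splittings of semigroup rings. In Section \ref{sec:systems}, we define systems, state two theorems about them, and deduce Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:reduction} describes the reduction procedure. We justify its main step in Section \ref{sec:elimination} and compare different characteristics in Section \ref{sec:change}. Section \ref{sec:applications} contains applications and examples, and Section \ref{sec:questions} lists what remains open.

\section{Background}\label{sec:background}

Throughout, $\kk$ denotes a field $\Fbar_p$. The letter $K$ denotes either such a field or an algebraically closed field of characteristic zero. A \textbf{lattice} is a finitely generated free abelian group, and all gradings take values in lattices.

\subsection{Frobenius Splittings}

A \textbf{splitting} of a $\kk$-algebra $R$ is an additive map $\phi:R\to R$ with $\phi(f^pg)=f\phi(g)$ and $\phi(1)=1$. A finitely generated algebra over a finite field is F-pure if and only if its extension to $\kk$ has a splitting. A splitting extends uniquely to any localization. An ideal $I$ is \textbf{compatible} with $\phi$ if $\phi(I)\subset I$. Compatible ideals are radical, and sums, intersections and minimal primes of compatible ideals are compatible \cite[Proposition 1.2.1]{BK}.

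\begin{thrm}[Schwede--Tucker {\cite[Proposition 5.3]{ST}}]\label{thm:ST}
A splitting of an F-finite local ring of embedding dimension $n$ has at most $\binom{n}{j}$ compatible primes of dimension $j$, and hence at most $2^n$ compatible primes.
\end{thrm}

If $R$ is graded, a splitting is \textbf{homogeneous} if it maps $R_w$ into $R_{w/p}$ for each degree $w$. Here $R_{w/p}=0$ when $w$ is not divisible by $p$. Any splitting gives a homogeneous one by keeping only the component of degree $w/p$. The next lemma is the observation behind Fedder's criterion \cite{Fed}.

\begin{lem}\label{lem:lift}
Let $S$ be a polynomial ring over a Laurent polynomial ring over $\kk$, graded so that monomials are homogeneous. If $I\subset S$ is homogeneous, then every homogeneous splitting of $S/I$ is induced by a homogeneous splitting of $S$.
\end{lem}

\begin{proof}
The ring $S$ is free over $S^p$, with a basis of monomials that contains $1$. Send $1$ to $1$, and send every other basis element to a homogeneous lift of its image in $S/I$.
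\end{proof}

\subsection{Binomial Ideals}\label{sub:binomial}

Let $M$ be an affine semigroup, possibly with units, and let $B=K[M]$. A \textbf{term} is a nonzero scalar multiple of a monomial $x^u$. A \textbf{binomial ideal} of $B$ is generated by terms and differences of terms. A \textbf{monomial map} between semigroup rings is a $K$-algebra map sending each term to a term or to zero.

Let $H$ be the group generated by $M$, which we call the \textbf{group of $B$}, and let $C$ be the cone spanned by $M$. The normalization of $B$ is $\ol B=K[C\cap H]$. The conductor $\cc=B:\ol B$ is a monomial ideal whose exponents do not depend on $K$. For a face $F$ of $C$, put
\[
H_F=H\cap\mathbb{R}F,\qquad \Lambda_F=\Z(M\cap F).
\]
We call the numbers $[H_F:\Lambda_F]$ the \textbf{face indices} of $B$.

We use the following facts from \cite[Sections 2 and 6]{ES}. Minimal primes of binomial ideals are binomial. A binomial prime $\p$ is given by a face $F$, a saturated sublattice $L\subset\Lambda_F$ and a character $\chi:L\to K^*$. It contains exactly the monomials off $F$, and on $F$ it imposes the relations $x^{u+l}=\chi(l)x^u$ for $l\in L$. The ring $B/\p$ is again an affine semigroup ring, with group $\Lambda_F/L$, and $B\to B/\p$ is a monomial map. If $H$ is graded, then $\p$ is homogeneous exactly when $L$ lies in degree zero.

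The primes $\q$ of $\ol B$ over $\p$ correspond to the extensions of $\chi$ to the saturation of $L$ in $H_F$. They are therefore binomial, and they are homogeneous if $\p$ is. The group of $B/\p$ embeds in the group of $\ol B/\q$ with index dividing $[H_F:\Lambda_F]$. If $\p$ is a monomial prime, then $\q$ is unique and monomial.

\subsection{Reduction and Lifting}\label{sub:reduction}

Suppose that $K$ has characteristic zero. Finitely many objects of finite type over $K$ are defined over a finitely generated subring $A\subset K$, and each homomorphism $A\to\kk$ gives a \textbf{reduction} of them. A statement holds for \textbf{general reductions} if it holds for all such homomorphisms once $A$ is large enough.

Sums and intersections of ideals, kernels and cokernels commute with general reduction. Nonzero modules stay nonzero, and ideals that are prime, radical or non-radical stay so. Hence minimal primes also commute with general reduction. These facts follow from generic freeness and the constructibility results of \cite[\S 9]{EGA}.

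In the other direction, fix a valuation ring $\mathcal O\subset\Qbar$ with residue field $\kk$. Reduction identifies the roots of unity of order prime to $p$ with $\kk^*$. Let $\tau:\kk^*\to\mathcal O^*$ be the inverse map. Applying $\tau$ to coefficients lifts monomial maps over $\kk$ to monomial maps over $\Qbar$, compatibly with composition. For a binomial ideal $I\subset\kk[M]$, let $I^\tau\subset\Qbar[M]$ be the ideal obtained by replacing each generator $x^u-\lambda x^v$ by $x^u-\tau(\lambda)x^v$ and keeping the monomial generators. We call these the \textbf{Teichm\"uller lifts}.

\begin{lem}\label{lem:teich}
The ideal $I^\tau$ does not depend on the chosen generators. Lifting commutes with sums, preserves and reflects inclusions, and takes primes to primes. Suppose moreover that $S=\kk[M]$ is graded with finite-dimensional components, and that $I,I_1,\ldots,I_r$ are homogeneous binomial ideals.
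\begin{enumerate}
\item If $I=\bigcap_j I_j$, then $I^\tau=\bigcap_j I_j^\tau$.
\item If $S\to\prod_j S/I_j\to\prod_{i,j}S/(I_i+I_j)$ is exact, where the second map takes differences, then so is the lifted sequence.
\end{enumerate}
\end{lem}

\begin{proof}
Form a graph on $M$ with an edge from $u$ to $v$, labeled $\lambda$, for each monomial multiple $x^u-\lambda x^v$ of a generator. Say that a component survives if it contains no multiple of a monomial generator and the labels multiply to $1$ around each of its cycles, where an edge traversed backward contributes $\lambda^{-1}$. Then $\kk[M]/I$ has a basis with one monomial from each surviving component. Since $1-\tau(\lambda)$ is a unit for $\lambda\ne1$, the same monomials form a basis of the quotient of $\mathcal O[M]$ by the lifted generators. In particular, a monomial or binomial lies in $I$ if and only if its lift lies in $I^\tau$. The lift of the kernel of a monomial map is the kernel of the lifted map. This proves the first assertions.

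In each degree, the map $S/I\to\prod S/I_j$ and the complex in (2) are therefore reductions of a map and a complex of finite free $\mathcal O$-modules. The rank of a matrix can only drop under reduction. So injectivity and exactness pass from $\kk$ to $\Qbar$.
\end{proof}

\section{Splittings of Semigroup Rings}\label{sec:semigroup}

This section translates compatibility with a binomial prime into a relation between two Laurent polynomials.

Let $G$ be a lattice. For $\sigma=\sum c_ax^a\in\kk[G]$, define
\begin{equation}\label{eq:phi}
\phi_\sigma(\lambda x^u)=\sum_{a\,:\,u+a\in pG}(\lambda c_a)^{1/p}\,x^{(u+a)/p}.
\end{equation}
Each splitting of $\kk[G]$ equals $\phi_\sigma$ for a unique $\sigma$; compare \cite[Section 4]{Pay}. We call $\sigma$ \textbf{normalized} if $\phi_\sigma(1)=1$. Note that no cancellation occurs in \eqref{eq:phi}.

A sublattice $V\subset G$ is \textbf{tame} if $G/V$ has no $p$-torsion. Over a field of characteristic zero, every sublattice is considered tame. An injective monomial map $\iota:K[V]\to K[G]$ is tame if the image of $V$ is tame. Over $\kk$ we then have $V\cap pG=pV$, so \eqref{eq:phi} gives
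\[
\phi_{\iota(\sigma)}\circ\iota=\iota\circ\phi_\sigma .
\]
Thus we may regard $\sigma\in\kk[V]$ as an element of $\kk[G]$ without ambiguity.

\begin{defn}\label{def:link}
For a finite set $J\subset\Hom(G,\Z)$, put
\[
G_J^+=\{u\mid \ell(u)\ge0\text{ for all }\ell\in J\},\qquad G_J^0=\{u\mid \ell(u)=0\text{ for all }\ell\in J\}.
\]
A \textbf{link} from $G$ to a lattice $G'$ is a pair $(J,\psi)$, where $\psi:K[G_J^+]\to K[G']$ is a surjective monomial map that kills exactly the monomials outside $G_J^0$. We write $L_\psi$ for the kernel of the resulting surjection $G_J^0\to G'$.

An element $\sigma\in\kk[G]$ is \textbf{$J$-admissible} if $\ell(a)>-p$ for all $\ell\in J$ and $a\in\Supp\sigma$. In that case $\phi_\sigma$ preserves $\kk[G_J^+]$ by \eqref{eq:phi}. We say that the link \textbf{holds} for $(\sigma,\sigma')$ if $\psi\circ\phi_\sigma=\phi_{\sigma'}\circ\psi$.
\end{defn}

For a sublattice $V\subset G$, the map $\psi$ restricts to a link $\psi_V$ from $V$ to the image $V'$ of $V\cap G_J^0$ in $G'$.

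\begin{lem}[Restriction]\label{lem:restrict}
Let $V\subset G$ be tame, let $\sigma\in\kk[V]$ be normalized and $J$-admissible, and let $\sigma'\in\kk[G']$. If $L_\psi\subset\Q V$, then $V'\subset G'$ is tame. Moreover, the following are equivalent:
\begin{enumerate}
\item $\psi$ holds for $(\sigma,\sigma')$;
\item $L_\psi\subset \Q V$, $\sigma'\in\kk[V']$, and $\psi_V$ holds for $(\sigma,\sigma')$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $L=L_\psi$, $G^0=G_J^0$ and $V^0=V\cap G^0$. Suppose that (1) holds, and let $l\in L$. Then $\psi(x^l)$ is a nonzero scalar, so $\phi_\sigma^e(x^l)\neq0$ for every $e$. By \eqref{eq:phi}, $l\in V+p^eG$ for every $e$. Hence $l$ is torsion in $G/V$. We may therefore assume that $L\subset\Q V$.

The image of $L$ in $G^0/V^0$ is then finite of order prime to $p$. So $G'/V'=G^0/(V^0+L)$ has no $p$-torsion, and $L\subset V^0+pG^0$. Consequently, $u\in G^0$ lies in $V+pG^0$ if and only if its image lies in $V'+pG'$.

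Condition (1) consists of the identities $\psi\phi_\sigma(x^u)=\phi_{\sigma'}\psi(x^u)$ for $u\in G_J^+$, and each of them depends only on $u$ modulo $pG^0$. Suppose that $u\notin V+pG^0$. The left side then vanishes, because $x^{(u+a)/p}$ survives $\psi$ only when $u+a\in pG^0$. The right side also vanishes unless $u\in G^0$. By the previous paragraph, the identities for these $u$ say exactly that
\[
\Supp\sigma'\subset V'+pG'.
\]
The remaining identities are equivalent to those for $u\in V\cap G_J^+$, and they say that $\psi_V\phi_\sigma=\phi_{\sigma'}\psi_V$. This shows that (2) implies (1).

If (1) holds, then $\phi_{\sigma'}$ preserves $\kk[V']$. Write $a\in\Supp\sigma'$ as $v+pg$ with $v\in V'$. The monomial $x^g$ occurs in $\phi_{\sigma'}(x^{-v})$, so $g\in V'$. Hence $\sigma'\in\kk[V']$, and (2) holds.
\end{proof}

\begin{setup}\label{setup:normal}
Let $B$ be a normal affine semigroup ring over $K$ whose group $H$ is graded, and let $G\subset H$ be the sublattice of degree zero. Let $J(B)$ be the set of restrictions to $G$ of the primitive linear forms on $H$ that define the facets of the cone of $B$. Thus $B_0=K[G^+_{J(B)}]$.

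Let $\q$ be a homogeneous binomial prime of $B$ with face $F$. Denote the group of $B/\q$ by $H_\q$ and its degree zero part by $G_\q$. After the monomials on $F$ are inverted, the quotient map becomes a link from $H$ to $H_\q$, whose linear forms are the facet forms vanishing on $F$. Its restriction to $G$ is a link $\psi_\q$ from $G$ to $G_\q$.
\end{setup}

\begin{lem}\label{lem:dictionary}
Assume Setup \ref{setup:normal} with $K=\kk$.
\begin{enumerate}
\item The homogeneous splittings of $B$ are the maps $\phi_\sigma$ with $\sigma\in\kk[G]$ normalized and $J(B)$-admissible.
\item Such a splitting is compatible with $\q$ and induces $\phi_{\sigma'}$ on $B/\q$ if and only if $\sigma'\in\kk[G_\q]$ and $\psi_\q$ holds for $(\sigma,\sigma')$.
\end{enumerate}
\end{lem}

\begin{proof}
A splitting of $B$ extends to a splitting $\phi_\sigma$ of $\kk[H]$. For $a\in\Supp\sigma$, the monomial $1$ occurs in $\phi_\sigma(x^{-a})$. It follows that $\phi_\sigma$ is homogeneous exactly when $\sigma\in\kk[G]$. If $\sigma$ is admissible, then $\phi_\sigma$ preserves $B$. Conversely, suppose that $\ell(a)\le-p$ for a facet form $\ell$ and some $a\in\Supp\sigma$. Choose $v\in H$ with $\ell(v)=-1$ on which all other facet forms are large. Then $x^{pv-a}\in B$, while its image involves $x^v\notin B$. This proves (1).

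The first condition in (2) says that the link from $H$ to $H_\q$ holds. Its kernel lattice lies in $G$, so Lemma \ref{lem:restrict} applies to $G\subset H$.
\end{proof}

The last lemma of this section passes to the normalization. Part (1) is standard (see \cite[Section 7]{Sch}), and part (2) goes back to \cite{BLR}. Part (3) is a monomial case, valid for every $p$, of a theorem that Speyer \cite{Spe} proved for large $p$.

\begin{lem}\label{lem:normalization}
Let $B=\kk[M]$ be an affine semigroup ring, and let $\phi=\phi_\sigma$ be a splitting of $B$.
\begin{enumerate}
\item $\phi$ preserves $\ol B$ and the conductor $\cc$.
\item The face indices of $B$ are prime to $p$.
\item Suppose that $\phi$ is compatible with a binomial prime $\p$ and induces $\phi_{\sigma'}$ on $B/\p$. Then $\phi$ is compatible with every prime $\q$ of $\ol B$ over $\p$, and it induces $\phi_{\sigma'}$ on $\ol B/\q$.
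\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $c\in\cc$ and $b\in\ol B$. Then $b\phi(c)=\phi(b^pc)\in B$, so $\phi(\cc)\subset\cc$. Hence $c\phi(b)=\phi(c^pb)\in\cc$. Thus $\phi(b)\cc\subset\cc$, and $\phi(b)$ is integral over $B$.

(2) Since $\phi(x^{pv})=x^v$, we have for $v\in H$ that
\begin{equation}\label{eq:root}
pv\in M\ \Longrightarrow\ v\in M.
\end{equation}
Suppose that $v\in H_F$ and $pv=m_1-m_2$ with $m_i\in M\cap F$. Then $p(v+m_2)\in M$, so $v+m_2\in M\cap F$ and $v\in\Lambda_F$.

(3) Let $F$ be the face of $\p$. After inverting the monomials on $F$, we may assume that $\Lambda_F\subset M$. Let $\rho:\ol B\to\ol B/\q$ be the quotient map. We must show that
\[
\rho\phi(x^u)=\phi_{\sigma'}\rho(x^u)\qquad\text{for all }x^u\in\ol B.
\]
This holds for $u\in M$, and therefore for $u\in M+pH_F$. By (2), that set contains $H_F$. For any other $u$ the right side is zero.

Suppose that the left side is not zero. Then $u+a\in pH_F$ for some $a\in\Supp\sigma$. Put $b=-a$, so that $x^b\in\ol B$. Some positive multiple $rb$ lies in $M$, and by \eqref{eq:root} we may take $r$ prime to $p$. Let $n_e=1+p+\cdots+p^{e-1}$, and choose $e\geq 1$ with $r\mid n_e$. For each $i\ge2$, the monomial $x^{n_{i-1}b}$ occurs in $\phi(x^{n_ib})$. Since $n_eb\in M$, descending induction gives $b=n_1b\in M$. But then $u\in M+pH_F$, a contradiction.
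\end{proof}

\section{Systems and the Main Theorems}\label{sec:systems}

We now enlarge the class of problems so that it is stable under induction on dimension.

\begin{defn}\label{def:system}
A \textbf{system} $\Sigma$ over $K$ consists of the following finite data:
\begin{enumerate}
\item \textbf{nodes} $\alpha$, each with a lattice $G_\alpha$ and a finite set $J_\alpha\subset\Hom(G_\alpha,\Z)$;
\item \textbf{embeddings}, which are tame injective monomial maps $\iota:K[G_\alpha]\to K[G_\beta]$, where $\alpha=\beta$ is allowed;
\item \textbf{links} $(J,\psi)$ from $G_\alpha$ to $G_\beta$, with $J\subset J_\alpha$ and $\operatorname{rank}G_\beta<\operatorname{rank}G_\alpha$.
\end{enumerate}
The \textbf{rank} of a node is the rank of its lattice, and the rank of $\Sigma$ is the largest rank of a node. When $K=\kk$, a \textbf{solution} of $\Sigma$ is a family of normalized, $J_\alpha$-admissible elements $\sigma_\alpha\in\kk[G_\alpha]$ such that $\iota(\sigma_\alpha)=\sigma_\beta$ for every embedding and every link holds for the pair $(\sigma_\alpha,\sigma_\beta)$ at its ends.
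\end{defn}

A link between lattices of equal rank is an isomorphism, and it holds exactly when $\psi(\sigma)=\sigma'$. Whenever a construction produces such a link, we record it as an embedding. A system of rank zero has the solution $\sigma_\alpha=1$.

Systems that come from rings have one further property.

\begin{defn}
Put $A_\alpha=K[(G_\alpha)^+_{J_\alpha}]$. The system $\Sigma$ is \textbf{anchored} by a polynomial ring $P$ over $K$ if there are monomial maps $\epsilon_\alpha:P\to A_\alpha$ such that
\begin{enumerate}
\item the $\epsilon_\alpha$ commute with all embeddings and links, and
\item $A_\alpha$ is integral over $\epsilon_\alpha(P)$ whenever $\alpha$ is the source of a link.
\end{enumerate}
We allow $P=K$, in which case the condition is that $A_\alpha=K$ for every source of a link.
\end{defn}

The next two theorems are proved in Section \ref{sec:change}.

\begin{thrm}\label{thm:dichotomy}
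Let $\Sigma$ be an anchored system in characteristic zero. Either the general reductions of $\Sigma$ are all solvable, or none of them is. When $K=\Qbar$, one can decide which is the case.
\end{thrm}

\begin{thrm}\label{thm:lifting}
Let $\Sigma$ be a solvable system over $\kk$ that is anchored by $\kk$. Then the general reductions of its Teichm\"uller lift $\Sigma^\tau$ are solvable.
\end{thrm}

Let $P=K[x_1,\ldots,x_n]$ be graded either trivially or by positive integers, and let $I\subset P$ be a homogeneous radical binomial ideal. Apply Setup \ref{setup:normal} to $B=P$. We define a system $\Sigma(I)$ with one node $(G,J(P))$, together with a node $(G_\p,\varnothing)$ and the link $\psi_\p$ for each minimal prime $\p$ of $I$. It is anchored by $P_0$. This ring is $P$ for the trivial grading and $K$ for a positive grading.

\begin{lem}\label{lem:ringsystem}
If $K=\kk$, then $P/I$ is F-pure if and only if $\Sigma(I)$ is solvable.
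\end{lem}

\begin{proof}
By Lemma \ref{lem:lift}, $P/I$ is F-pure if and only if $P$ has a homogeneous splitting compatible with $I$, or equivalently with every minimal prime of $I$. Now apply Lemma \ref{lem:dictionary}.
\end{proof}

We can already deduce the main results.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $K$ be the algebraic closure of the fraction field of $A$, and let $I_K$ be the extension of $I$. If $I_K$ is not radical, then its general reductions are not radical and so do not define F-pure rings. Otherwise, form $\Sigma(I_K)$ with the trivial grading. This construction commutes with general reduction, so Theorem \ref{thm:dichotomy} and Lemma \ref{lem:ringsystem} apply. In either case there is a finitely generated ring $A'$ with $A\subset A'\subset K$ such that $R\otimes_A\kk$ is F-pure for all homomorphisms $A'\to\kk$ or for none.

By \cite[Proposition 5.23]{AM}, there is a nonzero $a\in A$ such that every homomorphism $A\to\kk$ not killing $a$ extends to $A'$. Every maximal ideal of $A$ is the kernel of a homomorphism to some $\kk$, which gives the dichotomy. The last assertion follows from the last assertion of Theorem \ref{thm:dichotomy}.
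\end{proof}

Theorem \ref{thm:B} is the case of the following statement in which all coefficients of the binomials $x^u-\lambda x^v$ equal $1$.

\begin{thrm}\label{thm:Bgeneral}
Let $I\subset\kk[x_1,\ldots,x_n]$ be a binomial ideal that is homogeneous for a positive grading. If $I$ defines an F-pure ring, then so do the general reductions of $I^\tau$.
\end{thrm}

\begin{proof}
The ideal $I$ is radical, and $\Sigma(I)$ is solvable and anchored by $\kk$. By Lemma \ref{lem:teich}, $I^\tau$ is radical and its minimal primes are the lifts of those of $I$. Hence $\Sigma(I^\tau)=\Sigma(I)^\tau$. Apply Theorem \ref{thm:lifting} and Lemma \ref{lem:ringsystem}.
\end{proof}

\section{The Reduction Procedure}\label{sec:reduction}

Let $\Sigma$ be a system of rank $d\ge1$ over $K$, anchored by $P$. We describe three operations which together replace $\Sigma$ by a system of smaller rank, anchored by the same ring. They involve four tests, (T1) through (T4). If a test fails, the procedure stops.

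\subsection{Trimming}

A \textbf{path} is a sequence of embeddings, each traversed forward or backward. A path $\pi$ from $\alpha$ to $\beta$ defines an injective homomorphism from a sublattice $D_\pi\subset G_\alpha$ to $G_\beta$. Since the embeddings are tame, so is $D_\pi$. Let $V_\alpha$ be the set of $u\in G_\alpha$ that lie in $D_\pi$ for every path $\pi$ starting at $\alpha$ and have only finitely many images $\pi(u)$.

\begin{lem}\label{lem:V}
\begin{enumerate}
\item Each $V_\alpha$ is a tame sublattice of $G_\alpha$. Each embedding restricts to an isomorphism $K[V_\alpha]\to K[V_\beta]$, and the closed paths at $\alpha$ act on $V_\alpha$ through a finite group.
\item If elements $f_\alpha\in K[G_\alpha]$ satisfy $\iota(f_\alpha)=f_\beta$ for all embeddings, then $f_\alpha\in K[V_\alpha]$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $V_\alpha$ is closed under subtraction. If $pu\in V_\alpha$, then $u$ lies in every $D_\pi$ and has finitely many images, so $V_\alpha$ is tame. A step forward or backward along an embedding preserves the defining property. Each member of a basis of $V_\alpha$ has a finite orbit under closed paths, so these act through a finite group. For (2), a step in either direction is defined on $\Supp f_\alpha$ and carries it to the support of the neighboring $f_\beta$. These supports are finite.
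\end{proof}

The first test is the following.
\begin{itemize}
\item[(T1)] For every link $\psi$ whose source $\alpha$ has rank $d$, we have $L_\psi\subset\Q V_\alpha$.
\end{itemize}
If it holds, we \textbf{trim} $\Sigma$ as follows. For each node $\alpha$ of rank $d$, replace $G_\alpha$ by $V_\alpha$ and restrict $J_\alpha$ to $V_\alpha$. Restrict the embeddings between such nodes. Replace an embedding $\iota$ from a node $\beta$ of smaller rank into $\alpha$ by $\iota^{-1}:K[V_\alpha]\to K[V_\beta]\subset K[G_\beta]$. Finally, replace each link $\psi$ from $\alpha$ to $\beta$ by the link $\psi_{V_\alpha}$ to a new node $(V',\varnothing)$, together with the embedding $K[V']\subset K[G_\beta]$. This embedding is tame by Lemma \ref{lem:restrict}. No link ends at a node of rank $d$, so nothing else has to change.

By Lemma \ref{lem:V}(2), $\epsilon_\alpha(P)\subset K[V_\alpha]$. So the trimmed system is anchored by $P$, with the map $\psi\circ\epsilon_\alpha$ at the new node $V'$.

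\begin{lem}\label{lem:trim}
If $K=\kk$, then $\Sigma$ is solvable if and only if \textup{(T1)} holds and the trimmed system is solvable.
\end{lem}

\begin{proof}
By Lemma \ref{lem:V}(2), every solution has $\sigma_\alpha\in\kk[V_\alpha]$. Given this, the old and new embeddings impose the same conditions. Lemma \ref{lem:restrict} translates the conditions imposed by the links.
\end{proof}

\subsection{Merging}

After trimming, every embedding that touches a node of rank $d$ is an isomorphism between two such nodes. A \textbf{cluster} is a connected component of the graph formed by these nodes and embeddings. If no link starts in a cluster, we delete the cluster, since $\sigma_\alpha=1$ satisfies its conditions.

Otherwise, we identify the nodes of the cluster along a spanning tree. This gives a single lattice $G$, which is the source of all links of the cluster. The remaining embeddings generate a group $\Gamma$ of monomial automorphisms of $K[G]$. By Lemma \ref{lem:V}(1), the image $\ol\Gamma$ of $\Gamma$ in $\GL(G)$ is finite. Let $J$ be the union of the $\ol\Gamma$-orbits of the sets $J_\alpha$. We \textbf{merge} the cluster by replacing it with the single node $(G,J)$, keeping its links and the generators of $\Gamma$.

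In any solution, the element $\sigma\in\kk[G]$ is $\Gamma$-invariant and hence $J$-admissible. So merging does not change solvability. Likewise, the image of the anchor $\epsilon$ is fixed pointwise by $\Gamma$ and hence lies in $K[G_J^+]$. This ring is contained in $A_\alpha$ for a source $\alpha$ of a link, so it is integral over $\epsilon(P)$.

\subsection{Elimination}

We now remove the merged node.

\begin{setup}\label{setup:cox}
Let $H=G\oplus\Z^J$, graded by the second summand, and put
\[
S=K\bigl[\{(g,w)\in H\mid \ell(g)+w_\ell\ge0\text{ for all }\ell\in J\}\bigr].
\]
This is a polynomial ring in $|J|$ variables over a Laurent polynomial ring in $d$ variables. In the notation of Setup \ref{setup:normal}, we have $J(S)=J$ and $S_0=K[G_J^+]$. The group $\Gamma$ acts on $S$ through its action on $K[G]$ and its permutation of $J$.

Let $(J',\psi)$ be a link from $G$ to a node $\beta$. Consider the face on which $\ell(g)+w_\ell=0$ for all $\ell\in J'$, the lattice $L_\psi$, and the character $l\mapsto\psi(x^l)$. These define a homogeneous binomial prime $\p$ of $S$. There is a monomial isomorphism $K[G_\p]\cong K[G_\beta]$ which identifies $\psi_\p$ with $\psi$. Let $\cP_0$ be the union of the $\Gamma$-orbits of these primes.
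\end{setup}

\begin{itemize}
\item[(T2)] The set $\cP_0$ is finite.
\end{itemize}
When $K=\kk$, the kernel of $\Gamma\to\ol\Gamma$ is a finitely generated subgroup of $\Hom(G,\kk^*)$. It is therefore finite of order prime to $p$, and (T2) is automatic.

Assume (T2), and write $B_\p=S/\p$. Let $\cP$ be the smallest set of primes which contains $\cP_0$ and which, for any $\p,\p'\in\cP$, contains the minimal primes of $\p+\p'$ and the minimal primes of the conductor of $B_\p$. A new prime has smaller dimension than those it came from, so $\cP$ is finite. It is $\Gamma$-stable and consists of homogeneous binomial primes. For $\p\in\cP_0$, the lattice $G_\p$ has rank less than $d$. If $\p\subset\p'$, then $G_{\p'}$ is a subquotient of $G_\p$. Hence $\operatorname{rank}G_\p<d$ for all $\p\in\cP$.

\begin{itemize}
\item[(T3)] For every $\p\in\cP$, the conductor of $B_\p$ is a radical ideal of $\ol{B_\p}$, and the face indices of $B_\p$ are nonzero in $K$.
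\item[(T4)] For all $\p,\p'\in\cP$, the ideal $\p+\p'$ is radical, and the following sequence is exact:
\[
S\longrightarrow\prod_{\p\in\cP}S/\p\longrightarrow\prod_{\p,\p'\in\cP}S/(\p+\p').
\]
\end{itemize}

If both tests hold, we \textbf{eliminate} the node $(G,J)$. That is, we delete it together with its links and embeddings, and we add the following data.
\begin{enumerate}
\item[(E1)] For each $\p\in\cP$, a node $(G_\p,J(\ol{B_\p}))$.
\item[(E2)] For each pair $\p\subsetneq\p'$ in $\cP$, choose one prime $\q$ of $\ol{B_\p}$ over $\p'$. Add a node $(G_\q,\varnothing)$, the link $\psi_\q$ from $G_\p$ to $G_\q$, and the embedding $K[G_{\p'}]\to K[G_\q]$. This embedding has finite index, and it is tame by (T3) and Section \ref{sub:binomial}.
\item[(E3)] For each $\p\in\cP$ and each generator $\gamma$ of $\Gamma$, the isomorphism $K[G_\p]\to K[G_{\gamma\p}]$ induced by $\gamma$.
\item[(E4)] For each deleted link, the isomorphism $K[G_\p]\to K[G_\beta]$ of Setup \ref{setup:cox}.
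\end{enumerate}

All new nodes have rank less than $d$. They are anchored by composing $\epsilon:P\to S_0$ with the quotient maps. These compositions commute with (E3) because $\Gamma$ fixes $\epsilon(P)$. The only new sources of links are the nodes $\p$, and $(\ol{B_\p})_0$ is integral over $(B_\p)_0$, which is a quotient of $S_0$. So the new system is anchored by $P$.

\begin{defn}
The \textbf{reduction procedure} trims $\Sigma$ and then merges and eliminates each cluster in turn. This produces a system of smaller rank, to which the same steps are applied. The procedure \textbf{succeeds} if it reaches rank zero, or the empty system, without failing a test.
\end{defn}

\section{Elimination in Positive Characteristic}\label{sec:elimination}

The following proposition is the core of the argument.

\begin{prop}\label{prop:eliminate}
Let $\Sigma$ be a system over $\kk$ with a merged node as in Setup \ref{setup:cox}, and let $\Sigma'$ denote the result of eliminating that node.
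\begin{enumerate}
\item If $\Sigma$ is solvable, then \textup{(T3)} and \textup{(T4)} hold and $\Sigma'$ is solvable.
\item If \textup{(T3)} and \textup{(T4)} hold, $\Sigma'$ is solvable, and $p\nmid|\ol\Gamma|$, then $\Sigma$ is solvable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\sigma$ be the element of a solution at the merged node. By Lemma \ref{lem:dictionary}, $\phi=\phi_\sigma$ is a homogeneous splitting of $S$ that is compatible with the prime of each link. It commutes with $\Gamma$, so it is compatible with all of $\cP_0$. By Lemma \ref{lem:normalization}(1) and the closure properties of compatible ideals, it is compatible with all of $\cP$. Write $\phi_{\sigma_\p}$ for the induced splitting of $B_\p$.

By Lemma \ref{lem:normalization}(1), the conductor of $B_\p$ is a compatible ideal of $\ol{B_\p}$, so it is radical. Together with Lemma \ref{lem:normalization}(2), this gives (T3).

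The ideals $\p+\p'$ are compatible and hence radical. To prove exactness in (T4), write $\cP=\{\p_1,\ldots,\p_r\}$ and let $f_1,\ldots,f_r\in S$ satisfy $f_i-f_j\in\p_i+\p_j$. Suppose that $f\equiv f_i \pmod{\p_i}$ for all $i<j$. Then
\[
f-f_j\in\bigcap_{i<j}(\p_i+\p_j)=\Bigl(\bigcap_{i<j}\p_i\Bigr)+\p_j,
\]
where the equality holds because both sides are radical ideals with the same zero set. Subtracting an element of $\bigcap_{i<j}\p_i$ from $f$, we can arrange that $f\equiv f_j\pmod{\p_j}$ as well. Exactness follows by induction on $j$.

Now assign $\sigma_\p$ to the node $\p$, assign the image of $\sigma_{\p'}$ to the node $\q$ in (E2), and keep the rest of the solution. By Lemmas \ref{lem:normalization}(1) and \ref{lem:dictionary}(1), $\sigma_\p$ lies in $\kk[G_\p]$ and is admissible. The links in (E2) hold by Lemmas \ref{lem:normalization}(3) and \ref{lem:dictionary}(2). The conditions (E3) hold because $\phi$ commutes with $\Gamma$, and the conditions (E4) hold by Lemma \ref{lem:dictionary}(2). So $\Sigma'$ is solvable.

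(2) A solution of $\Sigma'$ gives a homogeneous splitting $\phi_\p$ of $\ol{B_\p}$ for each $\p\in\cP$. Let $\p\subsetneq\p'$, let $\q$ be the chosen prime over $\p'$, and let $\rho:\ol{B_\p}\to\ol{B_\p}/\q$ be the quotient map. By (E2) and Lemma \ref{lem:dictionary}(2), for every $f\in S$ we have
\begin{equation}\label{eq:commute}
\rho\bigl(\phi_\p(f \bmod \p)\bigr)=\phi_{\p'}(f\bmod\p'),
\end{equation}
where the fraction field of $B_{\p'}$ is regarded as a subfield of that of $\ol{B_\p}/\q$.

\emph{Step 1: $\phi_\p$ preserves $B_\p$.} We use induction on $\dim B_\p$. Write $B_\p=\kk[M]$. Let $f\in S$, and let $x^u$ be a monomial of $h=\phi_\p(f\bmod\p)$. The minimal primes of the conductor $\cc$ correspond to certain faces of the cone of $M$. If $u$ lies on none of these faces, then $x^u$ lies in the radical of $\cc$ in $\ol{B_\p}$. By (T3), $x^u\in\cc\subset B_\p$.

Suppose instead that $u$ lies on such a face $F$, and let $\p'\in\cP$ be the corresponding prime. Then $B_{\p'}=\kk[M\cap F]$, and $\rho(h)$ is the sum of the terms of $h$ that lie on $F$. By \eqref{eq:commute} and the inductive hypothesis, $\rho(h)\in B_{\p'}$. So $u\in M$ in this case too.

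\emph{Step 2: gluing and lifting.} By Step 1 and \eqref{eq:commute}, the splittings $\phi_\p$ commute with the quotient maps $B_\p\to B_{\p'}$. Let $f\in S$ and $\p,\p'\in\cP$. The elements $\phi_\p(f\bmod \p)$ and $\phi_{\p'}(f\bmod\p')$ agree modulo each minimal prime of $\p+\p'$, since these primes belong to $\cP$. As $\p+\p'$ is radical, they agree modulo $\p+\p'$. By exactness in (T4), the map $\prod\phi_\p$ preserves the subring $S/\bigcap\p$ of $\prod B_\p$. Lemma \ref{lem:lift} now gives a homogeneous splitting $\phi$ of $S$ that induces every $\phi_\p$.

\emph{Step 3: averaging.} By (E3), for each $\gamma\in\Gamma$ the homogeneous splitting $\gamma\phi\gamma^{-1}$ also induces every $\phi_\p$. The group $\Gamma$ is finite of order prime to $p$. So
\[
\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma\phi\gamma^{-1}
\]
is a homogeneous splitting of $S$ that commutes with $\Gamma$ and induces every $\phi_\p$. By Lemma \ref{lem:dictionary}, it equals $\phi_\sigma$ for a normalized, $J$-admissible, $\Gamma$-invariant $\sigma\in\kk[G]$. By (E4) and the same lemma, the deleted links hold. Hence $\Sigma$ is solvable.
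\end{proof}

\section{Changing the Characteristic}\label{sec:change}

It remains to compare the procedure over different fields.

\subsection{General Reductions}

The test (T2) needs separate treatment, because an infinite orbit becomes finite in every reduction. This is where the anchor is used.

\begin{lem}\label{lem:T2}
Let $\Sigma$ be an anchored system in characteristic zero with a merged node for which \textup{(T2)} fails. Then the general reductions of $\Sigma$ are not solvable.
\end{lem}

\begin{proof}
Let $\Theta\subset\Hom(G,K^*)$ be the kernel of $\Gamma\to\ol\Gamma$. It acts on $S$ preserving degrees, and it fixes $\epsilon(P)$ pointwise. The ring $\epsilon(P)$ is spanned by monomials, and $S_0$ is integral over it. So each of the finitely many monomial generators of $S_0$ has a power in $\epsilon(P)$. Hence a subgroup $\Theta'$ of finite index in $\Theta$ fixes $S_0$ pointwise.

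Some link has a prime $\p$ with infinite $\Gamma$-orbit, and therefore with infinite $\Theta'$-orbit. All primes in the latter orbit are homogeneous and have the same degree zero part $\p\cap S_0$. Their sum is thus a proper ideal. Choose $2^{\dim S}+1$ of them. In a general reduction they remain distinct primes contained in a common maximal ideal. A solution would give a $\Gamma$-equivariant splitting compatible with all of them, by Lemma \ref{lem:dictionary}. This contradicts Theorem \ref{thm:ST}.
\end{proof}

\begin{thrm}\label{thm:criterion}
Let $\Sigma$ be an anchored system in characteristic zero. If the reduction procedure succeeds, then the general reductions of $\Sigma$ are solvable. If it fails, then they are not solvable.

In particular, a binomial ideal $I$ over $K$ has F-pure general reductions if and only if it is radical and the procedure succeeds for $\Sigma(I)$.
\end{thrm}

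\begin{proof}
The procedure has finitely many steps, and systems of rank zero are solvable. So it suffices to prove two things for each operation. If its tests pass, it preserves both solvability and unsolvability of general reductions. If one of its tests fails, the general reductions are not solvable.

The lattices $V_\alpha$, the test (T1) and the group $\ol\Gamma$ depend only on the underlying maps of lattices. All sublattices involved are tame for large $p$. Hence trimming and merging commute with general reduction, and Lemma \ref{lem:trim} handles these operations.

Consider an elimination. If (T2) fails, apply Lemma \ref{lem:T2}. Otherwise $\cP_0$ and $\cP$ are built by finitely many of the operations listed in Section \ref{sub:reduction}, so they commute with general reduction. For the same reason, the truth of (T3) and of (T4) is the same over $K$ as in a general reduction. If one of these tests fails, the general reductions are not solvable by Proposition \ref{prop:eliminate}(1). If both hold, then a general reduction of $\Sigma'$ is the result of elimination in the corresponding reduction of $\Sigma$. We may assume that $p\nmid|\ol\Gamma|$. By Proposition \ref{prop:eliminate}, one of these two systems is solvable exactly when the other is.

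The final statement follows from Lemma \ref{lem:ringsystem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The dichotomy is contained in Theorem \ref{thm:criterion}. We check that the procedure is effective over $\Qbar$. Minimal primes, conductors and the tests (T3) and (T4) are standard Gr\"obner basis and polyhedral computations. A prime with lattice $L$ has a finite $\Gamma$-orbit exactly when the generators of $\Theta$ take only roots of unity as values on $L$. This decides (T2).

To compute $V_\alpha$, start with the spaces $W_\alpha=\Q G_\alpha$. Intersect them with their images and preimages under the embeddings until all embeddings restrict to bijections. The closed paths at $\alpha$ then generate a finitely generated subgroup of $\GL(W_\alpha)$. By Schur's theorem, this group is finite or contains an element $g$ of infinite order, and enumerating words reveals which. In the second case, replace $W_\alpha$ by the proper subspace of vectors with finite $g$-orbit, and start again. We always have $V_\alpha\subset W_\alpha$, and the process stops because dimensions drop. At the end, the paths induce only finitely many maps between the spaces $W_\alpha$. The lattice $V_\alpha$ consists of the vectors of $W_\alpha$ whose images under all of these maps are lattice points.
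\end{proof}

\subsection{Lifting from One Characteristic}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
Run the procedure on $\Sigma$ over $\kk$. By Lemma \ref{lem:trim} and Proposition \ref{prop:eliminate}(1), every test passes, and every system that occurs is solvable and anchored by $\kk$. This direction places no condition on $|\ol\Gamma|$. We claim that the Teichm\"uller lifts of these systems form a successful run of the procedure on $\Sigma^\tau$. Theorem \ref{thm:criterion} then finishes the proof.

Trimming, (T1) and merging commute with lifting, since the maps of lattices are unchanged. The map $\tau$ is an injective homomorphism, so $\Gamma$ lifts isomorphically. In particular the lifted group is finite, (T2) holds, and the lifted set $\cP_0$ is $\{\p^\tau\mid\p\in\cP_0\}$.

Consider an elimination. We have $S_0=\kk$, so the graded components of $S$ are finite-dimensional and Lemma \ref{lem:teich} applies. For $\p,\p'\in\cP$, the ideal $\p+\p'$ is the intersection of its minimal primes. Hence $\p^\tau+\p'^\tau$ is radical, and its minimal primes are the lifts of those of $\p+\p'$. The rings $B_\p$ and $B_{\p^\tau}$ have the same semigroup, so their conductors and the minimal primes of their conductors correspond. Therefore the set $\cP$ of the lifted system is $\{\p^\tau\mid\p\in\cP\}$, and it satisfies (T3). It satisfies (T4) by Lemma \ref{lem:teich}(2). Choosing $\q^\tau$ in (E2), we see that elimination commutes with lifting. This proves the claim.
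\end{proof}

\section{Applications and Examples}\label{sec:applications}

\subsection{Edge Ideals and Ideals of 2-Minors}

Theorem \ref{thm:B} applies to all of the binomial families named in \cite[Section 11]{LM}, with one adjustment for signs.

\begin{cor}\label{cor:edge}
Let $I$ be a binomial edge ideal, a generalized binomial edge ideal \cite{Rau}, a parity binomial edge ideal \cite{KSW}, or any ideal generated by $2$-minors of a generic matrix. The following are equivalent:
\begin{enumerate}
\item $I$ defines an F-pure ring in some positive characteristic;
\item $I$ defines an F-pure ring in all sufficiently large characteristics;
\item $I$ is radical over $\Qbar$, and the reduction procedure succeeds for $\Sigma(I)$.
\end{enumerate}
The same holds for permanental edge ideals \cite{HMSW} if the characteristic in \textup{(1)} is required to be odd.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:B} and \ref{thm:criterion}. For permanental edge ideals, use Theorem \ref{thm:Bgeneral} and the fact that $\tau(-1)=-1$ when $p$ is odd.
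\end{proof}

For example, the computations reported in \cite[Section 11]{LM} show that the binomial edge ideals of $C_5$ and of the complement of $C_7$ are F-pure in characteristic $3$. So these graphs satisfy Matsuda's conjecture, although neither is weakly closed.

\subsection{Toric Varieties}

\begin{cor}\label{cor:toric}
Let $X$ be the toric variety of a fan, and let $Z_1,\ldots,Z_r\subset X$ be closures of subtori of torus orbits. The set of primes $p$ for which $X$ has a Frobenius splitting over $\Fbar_p$ compatible with every $Z_i$ is finite or cofinite. If $X$ is complete, this set is empty or cofinite.
\end{cor}

\begin{proof}
Let $G$ be the character lattice, and let $J$ be the set of primitive ray generators. By Lemma \ref{lem:dictionary}(1) on the affine charts, the splittings of $X$ correspond to the normalized $J$-admissible elements of $\kk[G]$. Compatibility with $Z_i$ can be tested on any open set meeting $Z_i$. On the chart in which the orbit containing the subtorus is closed, it is expressed by a link.

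The resulting system has all coefficients equal to $1$, so it is the Teichm\"uller lift of each of its reductions. It is anchored by any polynomial ring with a monomial surjection onto $K[G_J^+]$, and by $K$ when $X$ is complete. Apply Theorems \ref{thm:dichotomy} and \ref{thm:lifting}.
\end{proof}

\subsection{Sharpness}

The next proposition shows that Theorems \ref{thm:A} and \ref{thm:B} describe exactly which sets of primes occur. It also shows that Theorem \ref{thm:B} needs the grading. Part (1) is a special case of \cite{BLR}.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item Every cofinite set of primes is $\cF(I)$ for a positively graded ideal $I$ generated by differences of monomials.
\item Every finite set of primes is $\cF(I)$ for an ideal $I$ generated by monomials and differences of monomials.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $N\ge1$, let $M=\{(a,b)\in\N^2\mid b>0\text{ or }N\mid a\}$. If $p\nmid N$, then $\phi_1$ preserves $\kk[M]$. If $p\mid N$, then $\kk[M]$ has no splitting by Lemma \ref{lem:normalization}(2). Take for $I$ the toric ideal of $M$.

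(2) The empty set is $\cF((x^2))$. Let $N\ge2$, and consider the following primes of $P=\kk[z,x_0,\ldots,x_N]$:
\[
\p_0=(x_j-zx_0\mid 1\le j\le N),\qquad \p_i=(x_0-x_i)+(x_j\mid j\ne0,i)\quad(1\le i\le N).
\]
Let $I\subset P[t_0,\ldots,t_N]$ be generated by the ideals $t_i\p_i$ and the monomials $t_it_j$ with $i\neq j$. The quotient is
\[
R=P\oplus\bigoplus_{i}\bigoplus_{e\ge1}(P/\p_i)\,t_i^e.
\]
A splitting $\phi$ of $P$ compatible with every $\p_i$ extends to $R$: send $ft_i^e$ to $\phi(f)t_i^{e/p}$ if $p\mid e$, and to zero otherwise. Conversely, a splitting of $R$ is compatible with the minimal primes $(t_0,\ldots,t_N)$ and $\p_i+(t_j\mid j\neq i)$. So it induces a splitting of $P$ compatible with every $\p_i$.

The primes $\p_i$ define $N+1$ lines through the origin over $\kk[z]$, with direction vectors $e_0+z(e_1+\cdots+e_N)$ and $e_0+e_i$. The determinant of these vectors is $1-Nz$. If $p\mid N$, a $\kk[z]$-linear change of coordinates turns the lines into coordinate axes, and the monomial splitting is compatible with all of them.

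Suppose that $p\nmid N$. The intersection $\p_1\cap\cdots\cap\p_N$ is generated by $x_0-x_1-\cdots-x_N$ and the products $x_ix_j$ with $1\le i<j\le N$. Its image in $P/\p_0=\kk[z,x_0]$ is
\[
\bigl((1-Nz)x_0,\ z^2x_0^2\bigr).
\]
This ideal contains $(zx_0)^2$ but not $zx_0$, so it is not radical. Hence no splitting is compatible with all $\p_i$. Thus $\cF(I)$ is the set of prime divisors of $N$.
\end{proof}

\section{Further Questions}\label{sec:questions}

Our proofs give no useful bound on the exceptional primes. These arise from face indices and other lattice indices, from the orders of the groups $\ol\Gamma$, and from bad reduction in (T2) and (T4). In particular, Theorem \ref{thm:B} does not decide any individual entry left open in the table of \cite[Section 11]{LM}.

\begin{ques}
In Theorem \ref{thm:B}, how large can the exceptional primes be in terms of the number of variables and the degrees of the generators?
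\end{ques}

The criterion of Theorem \ref{thm:criterion} is recursive, and we have not expressed it in the language of birational geometry.

\begin{ques}
Can the success of the reduction procedure be stated as a single condition on a resolution of singularities, in the way that log canonicity is defined for $\Q$-Gorenstein rings?
\end{ques}

Finally, we have treated only F-purity of the whole ring. It would be interesting to know whether the F-pure locus of a binomial ideal is the reduction of a fixed open set for all large $p$, and whether Theorem \ref{thm:A} holds with F-injectivity in place of F-purity.

\end{document}
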